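\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{teor}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Quest}{Question}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Monopoles and hyperbolic Dehn filling]{The Seiberg-Witten equations on hyperbolic three-manifolds: infinite families and a lower spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinite families of hyperbolic rational homology spheres, of arbitrarily large volume, with spin$^c$ structures in which the Seiberg-Witten equations have no irreducible solutions. For example, this holds for at least $56\%$ of the spin$^c$ structures on every sufficiently large surgery on the figure-eight knot. The proof rests on the conformal invariance of the equations and uses no computer calculation. We also show that the threshold $2$ in the spectral criterion of Lin and Lipnowski can be lowered by a universal amount, and by an explicit amount in terms of the Dirac spectral gap.
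\end{abstract}
\maketitle

A closed hyperbolic three-manifold has a canonical metric, hence a canonical set of solutions to the Seiberg-Witten equations, but this set is known in very few cases. Let $Y$ be a hyperbolic rational homology sphere. We call a spin$^c$ structure $\spin$ on $Y$ \textit{minimal} if, for the hyperbolic metric, the equations have no irreducible solutions and the Dirac operator of the reducible solution has no kernel. Sufficiently small perturbations then have no irreducible solutions either.

Lin and Lipnowski \cite{LL1}, sharpening \cite{Lin1}, proved that every $\spin$ is minimal if the first eigenvalue $\lambda_1^*$ of the Laplacian on coexact $1$-forms exceeds $2$. Using the Selberg trace formula and computer calculations of length spectra, they verified this for $23$ census manifolds and a few branched double covers. They later added the Seifert-Weber space \cite{LL2} and some manifolds with $b_1=1$ \cite{LL4}. To our knowledge, only finitely many minimal pairs $(Y,\spin)$ were known. There are infinite families with $\lambda_1^*$ bounded away from zero \cite{AAGLZ}, but the largest limit point found in \cite{LL5} is about $0.82$. This leaves two problems, which go back to \cite[\S5]{LL1} and the introduction of \cite{LL3}.

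\begin{Quest}
Can irreducible solutions be absent on hyperbolic manifolds of arbitrarily large volume, or of arbitrarily small injectivity radius? Can hyperbolic geometry be used to lower the threshold $2$?
\end{Quest}

We answer the first question one spin$^c$ structure at a time, and the second in the affirmative. Our main result is the following.

\begin{teor}\label{Thm1}
There are infinitely many hyperbolic rational homology spheres with a minimal spin$^c$ structure. More precisely:
\begin{itemize}
\item[(a)] If $|p/q|$ is sufficiently large, at least $56\%$ of the spin$^c$ structures on the $p/q$-surgery on the figure-eight knot are minimal.
\item[(b)] For all $V,\iota>0$ there are infinitely many hyperbolic $\Z/2$-homology spheres with volume greater than $V$ and injectivity radius less than $\iota$ whose unique spin structure is minimal.
\end{itemize}
\end{teor}

These examples lie outside the range of the spectral criterion: they have very short geodesics, which forces $\lambda_1^*$ to be close to $0$ \cite[Proposition 5.1]{LL1}. We use a different criterion, in terms of cusp geometry.

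Let $L\subset S^3$ be a hyperbolic link with meridians $\mu_1,\dots,\mu_k$. A spin$^c$ structure $\spin$ on a rational homology sphere obtained by surgery on $L$ determines angles $\theta_i(\spin)\in[0,\pi]$. They measure the holonomy of the flat connection around $\mu_i$, relative to the spin structure of $S^3$ (see \S\ref{angles}).

\begin{teor}\label{Thm2}
Choose horoball neighborhoods of the cusps of $S^3\setminus L$ with disjoint embedded interiors, and let $\ell_i$ be the length of $\mu_i$ on their boundary. Suppose that every point is within distance $r<1$ of these neighborhoods, and fix numbers
\begin{equation*}
\theta_i^0<\pi-\frac{2+r}{2-2r}\,\ell_i.
\end{equation*}
On every surgery on $L$ with all coefficients $|p_i/q_i|$ sufficiently large, each spin$^c$ structure with $\theta_i(\spin)\leq\theta_i^0$ for all $i$ is minimal.
\end{teor}

The idea is as follows. In dimension three the Seiberg-Witten equations are conformally invariant, so a cusp may be treated as a flat cylinder. There the $L^2$-norm of the spinor on the cross-sections is log-convex. Its decay rate at the boundary of the cusp is therefore at least its decay rate at infinity, which is controlled by the holonomy. If the cusps fill most of the manifold, this decay outweighs the negative scalar curvature of the rest.

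\begin{remark}
Related ideas appear in earlier work. B\"ar \cite{Bar} showed that a non-trivial spin structure along a cusp or tube keeps the Dirac spectrum discrete, or prevents it from accumulating. Monopoles on knot complements with cylindrical ends, and their asymptotic holonomy, are studied in \cite{CMW}. Log-convexity arguments go back to Agmon and Nirenberg, and are used for unique continuation in \cite[Chapter 7]{KM}.
\end{remark}

Our last result strengthens the spectral criterion itself, and answers \cite[Question 2]{LL1}. Let $\tau(Y,\spin)\geq0$ be the least absolute value of an eigenvalue of the Dirac operator of the reducible solution. It can be estimated from the spin$^c$ length spectrum by the trace formula of \cite{LL3}.

\begin{teor}\label{Thm3}
There is a universal constant $\varepsilon>0$ with the following property. A spin$^c$ structure $\spin$ on a hyperbolic rational homology sphere $Y$ is minimal whenever
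\begin{equation*}
\lambda_1^*(Y)>\min\left\{2-\varepsilon,\ \frac{6}{3+4\,\tau(Y,\spin)^2}\right\}.
\end{equation*}
In particular, if $\lambda_1^*>2-\varepsilon$, then every spin$^c$ structure is minimal and $Y$ is an $L$-space.
\end{teor}

\begin{remark}
We do not obtain an infinite family in which \emph{every} spin$^c$ structure is minimal. We also do not compute $\varepsilon$, nor how large the surgery coefficients have to be, as both come from compactness arguments. See \S\ref{further}.
\end{remark}

\textit{Plan of the paper.} In \S\ref{SW} we fix notation and collect the basic identities. In \S\ref{cusps} we prove a vanishing theorem on cusped manifolds, and in \S\ref{filling} we transfer it to Dehn fillings and prove Theorem \ref{Thm2}. The examples of Theorem \ref{Thm1} are in \S\ref{examples}. Theorem \ref{Thm3} is proved in \S\ref{threshold}, which depends only on \S\ref{SW}. We close with some open problems in \S\ref{further}.

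\section{The Seiberg-Witten equations on hyperbolic three-manifolds}\label{SW}

\subsection{The setup}
We follow the conventions of \cite{KM} and \cite{LL1}. We identify vectors with $1$-forms, write $\curl=\ast d$, and take Laplacians to be non-negative. If $\rho$ is Clifford multiplication, then $\sigma=-i\rho$ is hermitian and satisfies
\begin{equation*}
\sigma(v)\sigma(w)=\langle v,w\rangle+i\sigma(v\times w).
\end{equation*}
Given a spin$^c$ connection $B$ and a spinor $\Psi$, define real $1$-forms $\beta,\xi$ and a function $u$ by
\begin{equation*}
\tfrac12\ast F_{B^t}=i\beta,\qquad \langle\xi,v\rangle=\tfrac12\langle\sigma(v)\Psi,\Psi\rangle,\qquad u=|\xi|=\tfrac12|\Psi|^2.
\end{equation*}
We write $\nabla$ for both the Levi-Civita connection and $\nabla_B$. By a \textit{monopole} we mean a solution with $\Psi\not\equiv0$ of
\begin{equation}\label{SWc}
D_B\Psi=0,\qquad \beta=c\,\xi
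\end{equation}
for some constant $c\geq0$. We are free to rescale $\Psi$, at the cost of changing $c$. The case $c=1$ is the Seiberg-Witten system, and the case $c=0$ describes harmonic spinors for a connection with flat determinant. So $\spin$ is minimal exactly when it carries no monopole.

Suppose that there are irreducible solutions for a sequence of perturbations tending to zero. By compactness in the blown-up configuration space \cite{KM}, after normalizing the spinors in $L^2$ they subconverge to a monopole (compare \cite[\S3]{Lin2}). This justifies the claim about small perturbations made in the introduction.

\subsection{Basic identities}
The first identity below is \cite[Proposition 1.3]{LL1}. We give a proof whose notation will be needed in \S\ref{threshold}. The inequality is the standard refined Kato inequality \cite{CGH}.

\begin{lemma}\label{pointwise}
If $D_B\Psi=0$, then $\dv\xi=0$ and
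\begin{equation*}
|\nabla\xi|^2+|d\xi|^2=|\Psi|^2|\nabla\Psi|^2,\qquad |\nabla\Psi|^2\geq\tfrac32\,\big|d|\Psi|\big|^2.
\end{equation*}
\end{lemma}
\begin{proof}
It suffices to work where $\Psi\neq0$. There we can write uniquely
\begin{equation}\label{defW}
\nabla_X\Psi=\big(\langle v,X\rangle-\tfrac i2\sigma(WX)\big)\Psi
\end{equation}
for a vector field $v$ and an endomorphism $W$ of the tangent bundle. The Dirac equation becomes $\tr W=0$ and $\sum e_j\times We_j=-2v$, where $\{e_j\}$ is an orthonormal frame. Moreover $\nabla_X\xi=2\langle v,X\rangle\xi+WX\times\xi$. It follows that $\dv\xi=0$ and
\begin{equation}\label{curlW}
\curl\xi=2v\times\xi+W\xi=W^{T}\xi .
\end{equation}
Hence $|\nabla\xi|^2+|d\xi|^2=(4|v|^2+|W|^2)u^2=|\Psi|^2|\nabla\Psi|^2$.

For the inequality, take $e_1$ parallel to $d|\Psi|$. The Dirac equation gives $|\nabla_1\Psi|^2\leq2|\nabla_2\Psi|^2+2|\nabla_3\Psi|^2$, so $|\nabla\Psi|^2\geq\frac32|\nabla_1\Psi|^2\geq\frac32|d|\Psi||^2$.
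\end{proof}

The Weitzenb\"ock formula reads $D_B^2=\nabla^*\nabla+s/4+\sigma(\beta)$. For a monopole on a hyperbolic manifold it gives
\begin{equation}\label{weitz}
\Delta u=3u-2cu^2-|\nabla\Psi|^2.
\end{equation}
If the manifold is closed, the maximum principle and integration give
\begin{equation}\label{apriori}
|\beta|=cu\leq\tfrac32,\qquad \int|\nabla\Psi|^2\leq\tfrac32\int|\Psi|^2.
\end{equation}
Now multiply \eqref{weitz} by $u$ and integrate. Lemma \ref{pointwise} and the Bochner formula $\int|\nabla\xi|^2=\int(|d\xi|^2+2u^2)$ give the identity that underlies \cite{LL1}:
\begin{equation}\label{main}
\int\big(|d\xi|^2+|du|^2+2cu^3\big)=2\int u^2.
\end{equation}

\section{Monopoles on cusped manifolds}\label{cusps}

Let $M$ be an oriented hyperbolic three-manifold of finite volume. Fix cusp neighborhoods
\begin{equation*}
\cC_i=T_i\times[1,\infty),\qquad g=z^{-2}(g_{T_i}+dz^2),
\end{equation*}
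with disjoint embedded interiors, and let $K$ be the complement of these interiors. Fix also a slope $\mu_i$ on each flat torus $T_i$, of length $\ell_i$.

A cusp has a natural orthonormal frame which is invariant under the action of the torus. So does the complement of the core in a tube around a closed geodesic. On such a region, let $\bar\nabla$ be the connection on the spinor bundle determined by $B^t$ and by the flat connection that makes this frame parallel. Its holonomy around a loop $\gamma$ is a scalar, which we write as $e^{\pm ix_B(\gamma)}$ with $x_B(\gamma)\in[0,\pi]$. If $\gamma$ is parametrized by $[0,1]$, Fourier series give
\begin{equation}\label{poincare}
\int_0^1|\bar\nabla_{\dot\gamma}\Psi|^2\geq x_B(\gamma)^2\int_0^1|\Psi|^2.
\end{equation}
We say that $B$ has \textit{asymptotic angle at least $x_i$} on $\cC_i$ if $x_B(\gamma)\geq x_i-o(1)$ as $z\to\infty$, uniformly over the closed geodesics $\gamma$ of $T_i\times\{z\}$ in the class $\mu_i$.

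\subsection{Decay along a cusp}
For a spinor $\Psi$ on $M$ we set
\begin{equation*}
N_i(z)=z^{-2}\int_{T_i\times\{z\}}|\Psi|^2\,dA_{g_{T_i}},
\end{equation*}
so that $\int_{\cC_i}|\Psi|^2=\int_1^\infty N_i(z)\,dz/z$. The next lemma requires no smallness of $\Psi$.

\begin{lemma}\label{decay}
Let $(B,\Psi)$ be a monopole with $\Psi\in L^2$ and with asymptotic angle at least $x_i>0$ on $\cC_i$. Then $N_i$ is non-increasing and
\begin{equation*}
N_i'(1)\leq-\frac{2x_i}{\ell_i}\,N_i(1).
\end{equation*}
\end{lemma}
\begin{proof}
We drop the index $i$. Replace $g$ by the product metric $z^2g$ and $\Psi$ by $\Phi=z^{-1}\Psi$, keeping $B^t$. The Dirac equation is preserved \cite{Hit}. The $2$-form $\ast\xi$ is unchanged, because its norm and $|\Psi|^2$ both get multiplied by $z^{-2}$. So $\Phi$ solves \eqref{SWc} on a flat cylinder, where the spin$^c$ connection is $\bar\nabla$. For the rest of the proof all quantities refer to $\Phi$ and the flat metric, and $\|\cdot\|$ is the $L^2$-norm on $T\times\{z\}$. Thus $N=\|\Phi\|^2$.

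Split $\bar\nabla$ into $\bar\nabla_z$ and the part $\bar\nabla_T$ tangent to the torus. The Weitzenb\"ock formula gives
\begin{equation}\label{second}
\tfrac12N''=\|\bar\nabla_z\Phi\|^2+\|\bar\nabla_T\Phi\|^2+2c\|\xi\|^2.
\end{equation}
Let $D_T$ be the tangential part of the Dirac operator. By the Dirac equation and the Weitzenb\"ock formula on the torus,
\begin{equation*}
\|\bar\nabla_z\Phi\|^2=\|D_T\Phi\|^2=\|\bar\nabla_T\Phi\|^2+2c\|\xi_z\|^2,
\end{equation*}
where $\xi_z$ is the $dz$-component of $\xi$. Hence $N''\geq4\|\bar\nabla_z\Phi\|^2$. In particular $N$ is convex, and since $\int N\,dz/z<\infty$ it is non-increasing. If $N(1)=0$, then $N\equiv0$ and we are done.

Otherwise, Cauchy-Schwarz gives $(N')^2\leq4N\|\bar\nabla_z\Phi\|^2\leq NN''$. So $\log N$ is convex, $N$ never vanishes, and $\Lambda=-N'/2N$ is non-negative and non-increasing. Fix $0<\kappa<x/\ell$. For large $z$, applying \eqref{poincare} to each geodesic in the class $\mu$ gives $\|\bar\nabla_T\Phi\|^2\geq\kappa^2N$. Then \eqref{second} gives
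\begin{equation*}
2\Lambda^2-\Lambda'=\frac{N''}{2N}\geq\Lambda^2+\kappa^2 .
\end{equation*}
If $\lim\Lambda<\kappa$, then $\Lambda'$ is eventually bounded above by a negative constant, contradicting $\Lambda\geq0$. Hence $\Lambda(1)\geq\lim\Lambda\geq\kappa$ for every such $\kappa$.
\end{proof}

\subsection{The compact part}
We call $b\geq0$ \textit{admissible} if
\begin{equation}\label{robin}
\int_K\big(|df|^2-f^2\big)\geq-b\sum_i\int_{T_i\times\{1\}}f^2
\end{equation}
for all locally Lipschitz functions $f$ on $M$.

\begin{lemma}\label{radius}
If every point of $M$ is within distance $r<1$ of $\bigcup\cC_i$, then $b=r/(1-r)$ is admissible.
\end{lemma}
\begin{proof}
Up to a set of measure zero, $K$ is swept out once by the geodesics which leave the tori $T_i\times\{1\}$ orthogonally, each followed for as long as it minimizes the distance to $\bigcup\cC_i$. Such a segment has length $d\leq r$, and the volume element at time $t$ is $e^{2t}dt\,dA$. Along a segment of positive length put $h=e^tf$. Then
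\begin{align*}
\int_0^d(\dot f^2-f^2)e^{2t}dt&=\int_0^d\dot h^2\,dt-h(d)^2+h(0)^2\\
&\geq\frac{(h(d)-h(0))^2}{d}-h(d)^2+h(0)^2\geq-\frac{d}{1-d}\,h(0)^2,
\end{align*}
where in the last step we minimized over $h(d)$. Integrating over the tori gives the claim.
\end{proof}

\begin{prop}\label{vanishing}
Let $b$ be admissible, and let $x_i>(1+\frac32b)\ell_i$ for all $i$. Then there is no monopole on $M$ with $\Psi\in L^2$ and asymptotic angle at least $x_i$ on each $\cC_i$.
\end{prop}
\begin{proof}
Suppose there is one, and let $f=|\Psi|$. We integrate \eqref{weitz} over $K$, whose outward unit normal is $\partial_z$. Using the Kato inequality, and then Lemma \ref{decay}, we get
\begin{align*}
\tfrac32\int_K\big(|df|^2-f^2\big)\leq\sum_i\int_{T_i\times\{1\}}\partial_zu
&=\sum_i\Big(N_i(1)+\tfrac12N_i'(1)\Big)\\
&\leq\sum_i\Big(1-\frac{x_i}{\ell_i}\Big)N_i(1).
\end{align*}
By \eqref{robin}, the left side is at least $-\frac32b\sum N_i(1)$. So all the $N_i(1)$ vanish, and by Lemma \ref{decay}, $\Psi$ vanishes on the cusps. Unique continuation for the Dirac operator gives $\Psi\equiv0$, a contradiction.
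\end{proof}

\section{Dehn filling}\label{filling}

From now until the end of \S\ref{examples}, $M=S^3\setminus L$ for a hyperbolic link $L$ with $k$ components. We denote the meridians by $\mu_i$, the Seifert longitudes by $\lambda_i$, and the linking numbers by $n_{ij}$, with $n_{ii}=0$. Let $Y$ be the filling along the slopes $p_i\mu_i+q_i\lambda_i$, where $p_i,q_i$ are coprime and $q_i\geq1$. Then $H_1(Y)$ is the quotient of $H_1(M)=\bigoplus\Z\mu_i$ by the relations
\begin{equation}\label{relations}
p_i\mu_i+q_i\sum_jn_{ij}\mu_j=0.
\end{equation}
In particular $Y$ is a rational homology sphere once all $|p_i/q_i|$ are large.

\subsection{The angles of a spin$^c$ structure}\label{angles}
Let $\spin_0$ be the restriction to $M$ of the spin structure of $S^3$. A spin$^c$ structure $\spin$ on $Y$ has a connection $B_0$ with flat determinant, unique up to gauge. Over $M$, it is the spin connection of $\spin_0$ twisted by a flat line bundle. Let $\chi_\spin:H_1(M)\to U(1)$ be the holonomy of this line bundle, and define $\theta_i(\spin)\in[0,\pi]$ by
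\begin{equation*}
\chi_\spin(\mu_i)=e^{\pm i\theta_i(\spin)}.
\end{equation*}
The map $\spin\mapsto\chi_\spin$ is a bijection onto a coset of $\mathrm{Hom}(H_1(Y),U(1))$ in $U(1)^k$.

Along a meridian, a torus-invariant frame makes one full turn relative to a frame that extends over the meridian disk in $S^3$. So it does not lift to a closed loop in $\spin_0$. Consequently, for $B=B_0+ia$ and a loop $\gamma$ in the class $\mu_i$,
\begin{equation}\label{holonomy}
\text{the holonomy of $\bar\nabla$ around $\gamma$ is }-\chi_\spin(\mu_i)\,e^{-i\int_\gamma a}.
\end{equation}

\subsection{Passing to the limit}
We now prove a version of Theorem \ref{Thm2} for any admissible constant.

\begin{thm}\label{general}
Let $b$ be admissible, and fix $\theta_i^0<\pi-(1+\frac32b)\ell_i$. If all $|p_i/q_i|$ are sufficiently large, then $Y$ is hyperbolic and every $\spin$ with $\theta_i(\spin)\leq\theta_i^0$ for all $i$ is minimal.
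\end{thm}

By Lemma \ref{radius}, Theorem \ref{Thm2} is the case $b=r/(1-r)$.

We use Thurston's Dehn surgery theorem in the following form (see \cite{Thu} and \cite[Chapter E]{BP}). Let $Y_n$ be a sequence of fillings with $|p_i|+q_i\to\infty$ for all $i$. Then $Y_n$ is hyperbolic for large $n$, and converges to $M$ smoothly on compact sets and in volume. For $Z>1$, let $M_Z\subset M$ be the complement of the regions $z>Z$. There are disjoint embedded metric tubes $U_i\subset Y_n$ around the core geodesics, with radii tending to infinity, whose complement converges smoothly to $M_Z$.

Suppose that Theorem \ref{general} fails. Then there is a sequence $Y_n$ with $|p_i/q_i|\to\infty$ for all $i$, and monopoles $(B_n,\Psi_n)$ in spin$^c$ structures with $\theta_i\leq\theta_i^0$. Set $x_i=\pi-\theta_i^0$. Below, $C$ denotes constants that depend neither on $n$ nor on $Z$.

The main point is that the holonomy of $B_n$ around $\mu_i$ stays close to that of the flat connection throughout the tube. The torus of isometries of $U_i$ contains a circle whose orbits, away from the core, represent $\mu_i$. We call these the $\mu_i$-orbits.

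\begin{lemma}\label{tube}
Fix $Z$ large. For all sufficiently large $n$:
\begin{itemize}
\item[(i)] $x_{B_n}(\gamma)\geq x_i-C/Z$ for every $\mu_i$-orbit $\gamma$ in $U_i$;
\item[(ii)] $\int_{U_i}|\Psi_n|^2\leq CZ^{-2}\int_{Y_n}|\Psi_n|^2$.
\end{itemize}
\end{lemma}
\begin{proof}
We omit the index $n$. Write $B=B_0+ia$, so that $|da|=|\beta|\leq\frac32$ by \eqref{apriori}. On $U_i$ the metric is
\begin{equation*}
d\varrho^2+\sinh^2\!\varrho\,d\vartheta^2+\cosh^2\!\varrho\,dt^2,\qquad 0\leq\varrho\leq R,
\end{equation*}
and we may assume $R\geq1$. On the flat torus $\partial U_i$, the classes $\mu_i$ and $\lambda_i$ have length at most $C/Z$, and the area is at most $C/Z^2$. The $\mu_i$-orbits are the orbits, of period one, of a Killing field $X=y_1\partial_t+y_2\partial_\vartheta$. As $|X|\geq|y|\sinh R$ on $\partial U_i$, we have
\begin{equation}\label{small}
|y|\cosh R\leq C/Z.
\end{equation}

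Let $\bar a_i:H_1(\partial U_i)\to\mathbb{R}$ be the homomorphism obtained by averaging the integral of $a$ over all translates of a loop. Two $\mu_i$-orbits in $\partial U_i$ cobound an annulus of area at most $C/Z^2$. Any $\mu_i$-orbit is joined to one in $\partial U_i$ by a radial annulus of area at most $|y|\sinh R$. So Stokes' theorem gives
\begin{equation}\label{average}
\Big|\int_\gamma a-\bar a_i(\mu_i)\Big|\leq C/Z
\end{equation}
for every $\mu_i$-orbit $\gamma$.

Let $A=\max_i|\bar a_i(\mu_i)|$. A totally geodesic meridian disk of $U_i$ has area $2\pi(\cosh R-1)$. This is less than the length $2\pi\sinh R$ of its boundary, which represents $p_i\mu_i+q_i\lambda_i$. Averaging over these disks,
\begin{equation*}
|p_i\bar a_i(\mu_i)+q_i\bar a_i(\lambda_i)|\leq C(|p_i|+q_i)/Z.
\end{equation*}
On the other hand, $\lambda_i-\sum_jn_{ij}\mu_j$ bounds a fixed $2$-chain in $M_Z$. Hence $|\bar a_i(\lambda_i)|\leq C_Z+CA$ for a constant $C_Z$ independent of $n$. Combining the two estimates,
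\begin{equation*}
A\leq C/Z+\max_i|q_i/p_i|\cdot(C/Z+C_Z+CA).
\end{equation*}
As $q_i/p_i\to0$, we obtain $A\leq C/Z$ for large $n$. Together with \eqref{average} and \eqref{holonomy}, this proves (i).

In the invariant frame, the Levi-Civita connection form evaluated on $X$ is an infinitesimal rotation with speed $(y_1^2\sinh^2\varrho+y_2^2\cosh^2\varrho)^{1/2}$. So \eqref{small} gives
\begin{equation*}
|X|\leq C/Z,\qquad |\nabla_X\Psi-\bar\nabla_X\Psi|\leq(C/Z)|\Psi|
\end{equation*}
on $U_i$. Apply \eqref{poincare} and (i) to each orbit, and integrate over the orbits. This gives
\begin{equation*}
(x_i-C/Z)\,\|\Psi\|_{L^2(U_i)}\leq\|\nabla_X\Psi\|_{L^2(U_i)}\leq(C/Z)\,\|\nabla\Psi\|_{L^2(U_i)}.
\end{equation*}
Since $x_i>0$ and $Z$ is large, (ii) follows from \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Rescale so that $\|\Psi_n\|_{L^2}=1$. By \eqref{apriori}, the constants $c_n$ in \eqref{SWc} satisfy $c_n\leq3\,\vol(Y_n)$, so we may assume that they converge. The curvatures of the $B_n$ are uniformly bounded. After gauge transformations on compact subsets of $M$, the connections are therefore bounded in $W^{1,p}$ for every $p<\infty$. By elliptic regularity and a diagonal argument, a subsequence converges smoothly on compact sets to a solution $(B,\Psi)$ of \eqref{SWc} on $M$, with $\|\Psi\|_{L^2}\leq1$.

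By Lemma \ref{tube}(ii), $\int_{M_Z}|\Psi|^2\geq1-C/Z^2$, so $\Psi\not\equiv0$. The $\mu_i$-orbits on $\partial U_i$ converge to the closed geodesics of $T_i\times\{Z\}$ in the class $\mu_i$, and the invariant frames converge as well. By Lemma \ref{tube}(i), $B$ has asymptotic angle at least $x_i$ on $\cC_i$. As $x_i>(1+\frac32b)\ell_i$, this contradicts Proposition \ref{vanishing}.
\end{proof}

\section{Examples}\label{examples}

\subsection{The figure-eight knot}
\begin{proof}[Proof of Theorem \ref{Thm1}(a)]
The complement of the figure-eight knot is made of two regular ideal tetrahedra. The boundary of its maximal cusp is tiled by equilateral triangles of side $1$, and the meridian has length $\ell=1$ \cite{Thu}.

Place a tetrahedron in the upper half-space with one vertex at infinity and the others at the vertices of a unit equilateral triangle. The horoball at infinity is $z\geq1$. The points of the tetrahedron for which this is the nearest of the four horoballs are those above the unit hemispheres centered at the three finite vertices. They all have height at least $\sqrt{2/3}$. So we can take $r=\frac12\log\frac32$, and
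\begin{equation*}
\pi-\frac{2+r}{2-2r}=\pi-1.38142\ldots>1.76.
\end{equation*}
By Theorem \ref{Thm2}, for $|p/q|$ large every $\spin$ with $\theta(\spin)\leq1.76$ is minimal. The numbers $\chi_\spin(\mu)$ are $|p|$ equally spaced points on the unit circle. Hence at least $1.76|p|/\pi-1$ spin$^c$ structures are minimal. As $1.76/\pi>0.5602$, this exceeds $0.56|p|$ for large $|p|$.
\end{proof}

\subsection{Octahedral links}
A regular ideal octahedron has a symmetric family of horoballs, one at each vertex, with cross-section a unit square. If $M$ is tessellated by regular ideal octahedra, these horoballs form cusp neighborhoods with disjoint embedded interiors, which we call \textit{standard}. Lemma \ref{radius} is not strong enough for the meridians of length $2$ that occur below, so we improve on it.

\begin{lemma}\label{octa}
For standard cusp neighborhoods, $b=1/3$ is admissible.
\end{lemma}
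\begin{proof}
Use coordinates $(w_1,w_2,z)$ on the upper half-space, and put $s=|w|^2$ and $h=\sqrt{1-s}$. An octahedron with its horoballs removed is the union of $24$ cells isometric to
\begin{equation*}
Q=\{0\leq w_1,w_2\leq\tfrac12,\ \ h\leq z\leq1\},
\end{equation*}
with the faces $z=1$ tiling the horospherical squares. It suffices to prove \eqref{robin} on $Q$. Note that $s\leq\frac12$ and $z\geq1/\sqrt2$ there. Writing $f=z\phi$, we have
\begin{equation}\label{flatform}
\int_Q\big(|df|^2-f^2\big)=\int_Qz|d\phi|^2\,dw\,dz+\int\phi(w,1)^2dw-\int\phi(w,h)^2dw,
\end{equation}
where norms on the right, and in the rest of the proof, are Euclidean. Consider the vector field
\begin{equation*}
V=\Big(-\tfrac14w_1(1-4w_1^2),\ -\tfrac14w_2(1-4w_2^2),\ \tfrac43-(1-z)(2.35-3s)\Big).
\end{equation*}
It is tangent to the vertical walls of $Q$, and $V_3=\frac43$ at $z=1$. It has two further properties.

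First, $\dv V\geq|V|^2/z$. Indeed $\dv V=1.85$, while $0<V_3\leq\frac23(1+z)$ and $V_1^2+V_2^2\leq\frac1{216}$. So
\begin{equation*}
\frac{|V|^2}{z}\leq\frac49\Big(2+\frac3{\sqrt2}\Big)+\frac{\sqrt2}{216}<1.84.
\end{equation*}

Second, the upward flux density $F=V_3+(w_1V_1+w_2V_2)/h$ through the face $z=h$ is at least $1$. Indeed $1-h\leq0.6s$, $1/(4h)\leq0.36$ and $w_1^4+w_2^4\geq s^2/2$, so
\begin{equation*}
\tfrac43-F\leq0.6s(2.35-3s)+0.36s(1-2s)=1.77s-2.52s^2<0.32.
\end{equation*}

Now integrate the pointwise inequality $z|d\phi|^2\geq-V\cdot d(\phi^2)-|V|^2\phi^2/z$ over $Q$. By the divergence theorem and the two properties,
\begin{equation*}
\int_Qz|d\phi|^2\,dw\,dz\geq\int\phi(w,h)^2dw-\tfrac43\int\phi(w,1)^2dw.
\end{equation*}
Substituting in \eqref{flatform} proves the lemma.
\end{proof}

\begin{lemma}\label{links}
For every $m\geq1$ there is a link $L_m\subset S^3$ whose complement is tessellated by $2m$ regular ideal octahedra, and all of whose meridians have length at most $2$ on the standard cusp neighborhoods.
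\end{lemma}
\begin{proof}
We use the following description of fully augmented links without half-twists (see \cite[\S\S2--3]{Pur} and \cite[\S2]{FP}). Take a simplicial triangulation of $S^2$ with some edges painted, so that each triangle has exactly one painted edge. It determines a hyperbolic link whose complement is glued from two copies of a right-angled ideal polyhedron $P$. The white faces, ideal vertices and shaded faces of $P$ correspond respectively to the vertices, edges and triangles of the triangulation. The cross-section of an ideal vertex is a rectangle with two white and two shaded sides. The painted edges correspond to the crossing circles, and the meridian of a crossing circle is one white side of its rectangle. The meridian of any other component consists of two shaded sides.

Take the boundary of the ball formed by the tetrahedra $\{j,j+1,j+2,j+3\}$, $1\leq j\leq m$, and paint the edges $\{i,i+2\}$. The triangles of the boundary are $\{j,j+1,j+3\}$ and $\{j,j+2,j+3\}$, together with $\{1,2,3\}$ and $\{m+1,m+2,m+3\}$. Each has exactly one painted edge.

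The boundary of a single tetrahedron corresponds to the regular ideal octahedron, and gluing tetrahedra along faces corresponds to gluing octahedra along shaded faces. So $P$ is a union of $m$ octahedra. The rectangle of an edge which lies in $e$ tetrahedra is a row of $e$ unit squares, with shaded sides of length $1$ and white sides of length $e$. A painted edge lies in at most two tetrahedra, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}(b)]
Choose $m$ so that the complement of $L_m$ has volume greater than $V$. Consider surgeries $Y$ on $L_m$ with all $p_i$ odd and all $q_i$ even. By \eqref{relations}, $H_1(Y;\Z/2)=0$. Whether a spin structure on a torus extends over a solid torus depends only on the class of the filling slope modulo $2$. Our slopes are congruent to the meridians, so $\spin_0$ extends over $Y$. The spin structure of $Y$ therefore has $\chi=1$, and all its angles $\theta_i$ vanish.

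By Lemmas \ref{octa} and \ref{links}, we have $(1+\frac32b)\ell_i\leq3<\pi$. So Theorem \ref{general} applies with $\theta_i^0=0$, and the spin structure is minimal once all $|p_i/q_i|$ are large. As these ratios tend to infinity, the volume of $Y$ tends to that of the link complement, the lengths of the core geodesics tend to zero, and $|H_1(Y)|$ tends to infinity.
\end{proof}

\section{Lowering the spectral threshold}\label{threshold}

Let $(B,\Psi)$ be a monopole on a hyperbolic rational homology sphere $Y$. The form $\xi$ is coclosed, hence coexact, so $\int|d\xi|^2\geq\lambda_1^*\int u^2$. The criterion of \cite{LL1} follows from \eqref{main} by discarding the terms $|du|^2$ and $2cu^3$. We will show that these terms, and the loss in the spectral inequality, cannot all be small.

\subsection{A local rigidity statement}
In the borderline case one would obtain a spinor of the following kind. Describing a spinor of constant length by a symmetric endomorphism, as we do in the proof, is standard in the theory of generalized Killing spinors \cite{BGM}.

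\begin{prop}\label{rigid}
No ball in $\mathbb{H}^3$ carries a harmonic spinor, for the untwisted spin connection, with $u\equiv1$ and $\Delta\xi=2\xi$.
\end{prop}
\begin{proof}
Suppose that $\Psi$ is such a spinor. In \eqref{defW} we have $v=0$, so $W$ is symmetric and traceless. By \eqref{weitz}, $|W|^2=6$. Being a section of the principal spin bundle up to scale, $\Psi$ determines an oriented orthonormal frame $n_1,n_2,n_3=\xi$, with $\nabla_Xn_j=WX\times n_j$. The curvature tensor of $\mathbb{H}^3$ is $R(X,X')n=(X\times X')\times n$. Computing it in this frame gives
\begin{equation}\label{codazzi}
(\nabla_XW)X'-(\nabla_{X'}W)X=WX\times WX'+X\times X'.
\end{equation}
Contracting \eqref{codazzi}, and using that $W$ is symmetric and traceless, we get $\sum_j(\nabla_{n_j}W)n_j=0$. Hence
\begin{equation*}
\nabla^*\nabla\xi=-\sum_jWn_j\times(Wn_j\times\xi)=6\xi-W^2\xi.
\end{equation*}
As $\Delta=\nabla^*\nabla-2$ on $1$-forms, the hypothesis becomes $W^2\xi=2\xi$.

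If $\xi$ were not an eigenvector of $W$ at some point, then $W$ would have eigenvalues $\sqrt2,-\sqrt2,0$ there, contradicting $|W|^2=6$. So $W\xi=t\xi$, where $t=\pm\sqrt2$ is constant by continuity. The eigenvalues $w_1>w_2$ of $W$ on $\xi^\perp$ satisfy $w_1+w_2=-t$ and $w_1^2+w_2^2=4$. They are therefore constant and distinct, and $w_1w_2=-1$.

Let $e_1,e_2,e_3=\xi$ be a corresponding oriented orthonormal eigenframe, and put $w_3=t$. It is obtained from the frame $\{n_j\}$ by a rotation about $\xi$ through some angle $\varphi$. Thus
\begin{equation*}
\nabla_Xe_j=\big(WX+d\varphi(X)\,\xi\big)\times e_j,\qquad(\nabla_XW)e_j=(w_j-W)\nabla_Xe_j.
\end{equation*}
Write $\varphi_j=d\varphi(e_j)$. For $(X,X')=(e_1,e_2)$, the $e_1$- and $e_2$-components of \eqref{codazzi} are
\begin{equation*}
(w_1-w_2)\varphi_1=0,\qquad(w_2-w_1)\varphi_2=0.
\end{equation*}
For $(X,X')=(e_3,e_1)$, the $e_2$-component is
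\begin{equation*}
(w_1-w_2)(t+\varphi_3)+w_1(t-w_2)=tw_1+1.
\end{equation*}
Since $w_1w_2=-1$, this gives $\varphi_3=-t$. Hence $d\varphi=-t\xi$, and $\xi$ is closed. But $\curl\xi=t\xi\neq0$ by \eqref{curlW}.
\end{proof}

\begin{remark}
The analogous statement is false in Solv geometry. There the constant spinors are harmonic and some of them give first eigenforms, which attain the threshold of the Riemannian version of the criterion \cite{Lin2}.
\end{remark}

\subsection{Proof of Theorem \ref{Thm3}}
We show that the existence of a monopole forces $\lambda_1^*$ to be at most each of the two terms in the minimum.

\begin{proof}[The Dirac bound]
After a gauge transformation, $B=B_0+ia$ with $a$ coexact and $\curl a=c\,\xi$. Then $|D_{B_0}\Psi|=|a||\Psi|$. Using $cu\leq\frac32$, we get
\begin{equation*}
\tau^2\int u\leq\int|a|^2u\leq\sup u\cdot\frac{c^2}{\lambda_1^*}\int u^2\leq\frac{3c}{2\lambda_1^*}\int u^2.
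\end{equation*}
By Cauchy-Schwarz and \eqref{main},
\begin{equation*}
\frac43\lambda_1^*\tau^2\leq2c\,\frac{\int u^2}{\int u}\leq2c\,\frac{\int u^3}{\int u^2}\leq2-\lambda_1^*.
\end{equation*}
That is, $\lambda_1^*\leq6/(3+4\tau^2)$.
\end{proof}

\begin{proof}[The universal bound]
Suppose that $Y$ carries a monopole and that $\lambda_1^*\geq2-\delta$, with $0<\delta\leq1$. The operator $\curl$ is invertible on coexact forms, so we may set
\begin{equation*}
\zeta=\curl\xi-2\curl^{-1}\xi,\qquad\text{so that}\qquad\curl\zeta=\Delta\xi-2\xi.
\end{equation*}
Every eigenvalue $t$ of $\curl$ on coexact forms has $t^2\geq2-\delta$, and hence satisfies $(t-2/t)^2\leq t^2-2+2\delta$. Expanding $\xi$ in eigenforms and using \eqref{main}, we obtain
\begin{equation}\label{defect}
\int_YE\leq2\delta\int_Yu^2,\qquad\text{where }E=|\zeta|^2+|du|^2+2cu^3.
\end{equation}

We localize this inequality in a way that does not depend on the volume or the injectivity radius. For $y\in Y$, let $D_y\subset\mathbb{H}^3$ be the unit ball around a lift of $y$. For any function $f$ on $Y$, lifted to $\mathbb{H}^3$, unfolding gives
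\begin{equation*}
\int_Y\Big(\int_{D_y}f\Big)dy=\vol(D)\int_Yf,
\end{equation*}
where $D$ is a fixed unit ball. So \eqref{defect} holds with $Y$ replaced by some ball $D_y$ on which $u\not\equiv0$. Identify this ball with $D$. The inequality is invariant under rescaling $\Psi$ and adjusting $c$, so we may assume that $\int_Du^2=\vol(D)$.

If no $\varepsilon$ as in the theorem exists, we obtain in this way a sequence of monopoles $(B_n,\Psi_n)$ on $D$ with
\begin{equation*}
\int_Du_n^2=\vol(D),\qquad\int_D\big(|\zeta_n|^2+|du_n|^2+2c_nu_n^3\big)\to0.
\end{equation*}
By the Poincar\'e and Sobolev inequalities, $u_n\to1$ in $L^6(D)$. It follows that $c_n\to0$, and that the curvatures $\beta_n=c_n\xi_n$ tend to $0$ in $L^6$. In Coulomb gauge, $B_n$ is the spin connection plus $ia_n$, with $a_n\to0$ in $W^{1,6}(D)\subset C^0(D)$.

The spinors $\Psi_n$ are bounded in $L^{12}$, and the untwisted Dirac operator applied to them tends to $0$ in $L^{12}$. By interior elliptic estimates, a subsequence converges locally uniformly to a harmonic spinor, which is smooth and has $u\equiv1$. Finally, $\Delta\xi_n-2\xi_n=\curl\zeta_n$ tends to $0$ as a distribution, so the limit satisfies $\Delta\xi=2\xi$. This contradicts Proposition \ref{rigid}.
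\end{proof}

\section{Limitations and further directions}\label{further}

\subsection{All spin$^c$ structures}
The percentage in Theorem \ref{Thm1}(a) is unlikely to be optimal. However, the conclusion cannot hold for all spin$^c$ structures, since no non-trivial surgery on the figure-eight knot is an $L$-space. The following question, which would be answered by the conjecture in \cite{LL5}, is not settled by our results.

\begin{quest}
Are there infinitely many hyperbolic rational homology spheres on which every spin$^c$ structure is minimal?
\end{quest}

Here is a candidate, for which we have only a heuristic argument. The sister of the figure-eight knot complement has an orientation-reversing isometry which preserves the homological longitude and reverses the orthogonal slope $\gamma$. If monopoles on this manifold were determined by their flux through the fiber, they would all have asymptotic holonomy $\pm1$ around $\gamma$. This would leave room for the fillings along slopes meeting $\gamma$ once to have no monopoles at all. We have not been able to prove such a uniqueness statement.

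\subsection{The optimal threshold}
Let $\lambda_{SW}$ be the supremum of $\lambda_1^*$ over the hyperbolic rational homology spheres that have a non-minimal spin$^c$ structure. By Theorem \ref{Thm3}, and by the numerical bound for the census manifold $19$ in \cite[Theorem 2]{LL1}, we have
\begin{equation*}
0.68<\lambda_{SW}<2.
\end{equation*}

\begin{quest}
What is the value of $\lambda_{SW}$?
\end{quest}

An explicit upper bound below $2$ would follow from a quantitative version of Proposition \ref{rigid}.

\end{document}
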